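\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Non-divergence form equations with singular coefficients]
{A short proof of the weighted mixed-norm estimates for non-divergence form
equations with singular coefficients}
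\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K67, 35J75, 35D35, 35B45, 42B25}
\keywords{Singular coefficients, partially BMO coefficients, weighted
mixed-norm estimates, tangential mollification}

\begin{abstract}
We give a short proof of the theorem of Dong and Phan on the solvability, in
weighted mixed-norm Sobolev spaces, of non-divergence form equations with a
singular drift $\alpha/x_d$, $\alpha\in(-1,1)$, and partially BMO coefficients.
For coefficients depending only on $x_d$, we obtain the $L_s$-estimate for all
$s\in(1,\infty)$ from a pointwise bound for an ordinary differential equation.
We then deduce the mean oscillation estimate from the $L_s$-estimate by
mollifying in the tangential variables. The proof uses neither regularity
theory for homogeneous equations nor $L_p$-theory for equations in divergence
form. It also shows that the Hardy-type condition on the weight in the original
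statement can be dropped.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $d\ge1$, $\alpha\in(-1,1)$ and $T\in(-\infty,\infty]$. Put
$\bR_+=(0,\infty)$, $\bR^d_+=\bR^{d-1}\times\bR_+$ and
$\Omega_T=(-\infty,T)\times\bR^d_+$, and consider the operator
\[
\cL u=a_{ij}(t,x)D_{ij}u+\frac{\alpha}{x_d}\,a_{dj}(t,x)D_ju,
\qquad (t,x)=(t,x',x_d)\in\Omega_T .
\]
The matrix $(a_{ij})$ need not be symmetric. Its entries and two further
coefficients $a_0,c_0$ are real measurable functions such that, for some
$\nu\in(0,1)$ and all $\xi\in\bR^d$,
\begin{equation}\label{coef}
\begin{gathered}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1},\qquad
\nu\le a_0,c_0\le\nu^{-1},\\
a_{dj}=0\quad\text{for } j=1,\dots,d-1 .
\end{gathered}
\end{equation}
This paper concerns the parabolic problem
\begin{equation}\label{para}
a_0u_t-\cL u+\lambda c_0u=f\quad\text{in }\Omega_T,\qquad
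\lim_{x_d\to0^+}x_d^\alpha a_{dj}D_ju=0,
\end{equation}
and, for time-independent coefficients and data, the elliptic problem
\begin{equation}\label{ell}
-\cL u+\lambda c_0u=f\quad\text{in }\bR^d_+,\qquad
\lim_{x_d\to0^+}x_d^\alpha a_{dj}D_ju=0 .
\end{equation}
By \eqref{coef}, the boundary condition says that $x_d^\alpha D_du\to0$. It is
required for almost every $(t,x')$, and the equations are required almost
everywhere. The basic example is the extension operator of Caffarelli and
Silvestre \cite{CS}, where $a_{ij}=\delta_{ij}$.

Dong and Phan \cite{DP} proved that these problems are uniquely solvable in
weighted mixed-norm Sobolev spaces when the coefficients are measurable in
$x_d$ and have small mean oscillation in the other variables. Our goal is a
simpler proof of their theorem in its full generality.

We recall how the known proofs go. The one in \cite{DP} starts from the
$W^1_p$-theory and the Lipschitz estimates for singular divergence form
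equations developed in \cite{DPdiv}. For coefficients depending only on $x_d$,
it establishes interior and boundary bounds for higher derivatives of solutions
to homogeneous equations, and then treats the cases $p=2$, $p>2$ and $p<2$ in
turn. The general case follows by the mean oscillation method of Krylov
\cite{Kr07}, in the weighted form of Dong and Kim \cite{DK}, and a partition of
unity in time. In \cite{DPall} the theorem is extended to all $\alpha>-1$ along
the same lines, with Moser iteration and a bootstrap argument supplying the
local estimates. For constant coefficients and power weights, Metafune, Negro
and Spina \cite{MNS1,MNS2} found a different proof, based on heat kernel bounds
and operator-valued Fourier multipliers.

Some notation is needed for the statements. We write $\mu$ for the measure
$x_d^\alpha\,dx_d$ on $\bR_+$ and also for its product with Lebesgue measure in
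the other variables. The $\mu$-average of $h$ over a set $E$ is denoted by
$(h)_E$. For $z_0=(t_0,x_0',x_{0d})\in\overline{\Omega_T}$ and $\rho>0$, let
\begin{gather*}
Q'_\rho(z_0)=(t_0-\rho^2,t_0)\times B'_\rho(x_0'),\qquad
I_\rho(x_{0d})=(x_{0d}-\rho,x_{0d}+\rho)\cap\bR_+,\\
Q_\rho^+(z_0)=Q'_\rho(z_0)\times I_\rho(x_{0d}),
\end{gather*}
where $B'_\rho(x_0')$ is a ball in $\bR^{d-1}$. We collect the coefficients in
a vector $\ba=(a_{ij},a_0,c_0)$ and set
\[
[\ba]_{\rho,z_0}(x_d)=\fint_{Q'_\rho(z_0)}\ba(t,x',x_d)\,dx'dt,\qquad
a^\#_\rho(z_0)=\big(|\ba-[\ba]_{\rho,z_0}|\big)_{Q^+_\rho(z_0)} .
\]
Up to a factor depending only on $d$, this is the oscillation used in
\cite{DP}. The Muckenhoupt class $A_p(\bR_+,\mu)$ consists of the weights $w$
for which
\[
[w]_{A_p(\bR_+,\mu)}=\sup_I\,(w)_I\,\big(w^{-1/(p-1)}\big)_I^{p-1}<\infty,
\]
where $I$ runs over the bounded intervals in $\bR_+$. The classes $A_p(\bR^n)$
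are the usual ones. For $\omega=\omega_0(t)\omega_1(x')\omega_2(x_d)$, the space
$L_{q,p}(\Omega_T,\omega\,d\mu)$ has the norm
\[
\norm{h}_{q,p}=\bigg(\int_{-\infty}^T\Big(\int_{\bR^d_+}|h|^p\,
\omega_1\omega_2\,d\mu\Big)^{q/p}\omega_0\,dt\bigg)^{1/q},
\]
and $W^{1,2}_{q,p}(\Omega_T,\omega\,d\mu)$ consists of the functions $u$ with
$u,u_t,Du,D^2u$ in this space. When $d=1$, everything involving $x'$ is to be
omitted.

\begin{theorem}\label{thm-para}
Let $\nu\in(0,1)$, $\alpha\in(-1,1)$ and $p,q,K\in(1,\infty)$. There are
positive constants $\delta,\Lambda,N$, depending only on $d,\nu,\alpha,p,q,K$,
with the following property. Let $T\in(-\infty,\infty]$ and $\rho_0>0$. Assume
\eqref{coef},
\begin{equation}\label{weights}
[\omega_0]_{A_q(\bR)}\le K,\qquad [\omega_1]_{A_p(\bR^{d-1})}\le K,\qquad
[\omega_2]_{A_p(\bR_+,\mu)}\le K,
\end{equation}
and
\begin{equation}\label{bmo}
a^\#_\rho(z_0)\le\delta\qquad\text{for all }\rho\in(0,\rho_0),\
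z_0\in\overline{\Omega_T}.
\end{equation}
Then, for $\lambda\ge\Lambda\rho_0^{-2}$ and
$f\in L_{q,p}(\Omega_T,\omega\,d\mu)$, problem \eqref{para} has exactly one
solution $u\in W^{1,2}_{q,p}(\Omega_T,\omega\,d\mu)$, and
\[
\norm{u_t}_{q,p}+\norm{D^2u}_{q,p}+\norm{D_du/x_d}_{q,p}
+\sqrt\lambda\,\norm{Du}_{q,p}+\lambda\norm{u}_{q,p}\le N\norm{f}_{q,p}.
\]
\end{theorem}

The elliptic counterpart follows from it.

\begin{theorem}\label{thm-ell}
Let the assumptions of Theorem \ref{thm-para} hold with $T=\infty$, $q=p$,
$a_0=\omega_0=1$, and with coefficients independent of $t$. Then, for
$\lambda\ge\Lambda\rho_0^{-2}$ and $f\in L_p(\bR^d_+,\omega\,d\mu)$, problem
\eqref{ell} has exactly one solution $u\in W^2_p(\bR^d_+,\omega\,d\mu)$. The
norms of $D^2u$, $D_du/x_d$, $\sqrt\lambda Du$ and $\lambda u$ in
$L_p(\bR^d_+,\omega\,d\mu)$ are at most $N$ times that of $f$.
\end{theorem}

\begin{remark}
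(i) In \cite{DP,DPall} the weight $\omega_2$ is also required to belong to a
class $M_p(\mu)$, which characterizes a weighted Hardy inequality. We do not
need this, since the Hardy operator is dominated by the maximal operator.

(ii) We use $\alpha<1$ in Section \ref{sec-model}, so the range $\alpha\ge1$
of \cite{DPall} is not covered here.
\end{remark}

The proof has two main steps, both for coefficients depending only on $x_d$.
First, the Fourier transform in $(t,x')$ turns \eqref{para} into an ordinary
differential equation. One choice of test function bounds its solution
pointwise by the maximal function of the right-hand side, and the
Littlewood--Paley inequality then gives the $L_s$-estimate for every $s>1$.
Second, this estimate already implies the mean oscillation estimate. We write
$u=(I-S)^ku+w$, where $S$ is a mollifier in $(t,x')$. For the first term, each
factor $I-S$ makes the error in the localized $L_s$-estimate smaller by a fixed
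small factor. The relevant derivatives of $w$ oscillate little, even in $x_d$,
and this is seen without using the equation. Beyond these steps we need only
standard inequalities from harmonic analysis, listed in
Theorem \ref{thm-tools}.

Several ingredients have earlier sources. The perturbation scheme is that of
\cite{Kr07,DK,DP}, and recovering the normal derivatives from a Hardy
inequality is an idea of \cite{DP}. Kim and Krylov \cite{KK} used the partial
Fourier transform for measurable coefficients when $\alpha=0$ and $p=2$.
Passing from pointwise domination to a multiplier estimate is the strategy of
\cite{MNS1,MNS2}, and the exponential test function goes back to Combes and
Thomas \cite{CT}. Mollification as a route to Schauder estimates is due to
Trudinger \cite{Tr}, with a tangential version by Dong and S.~Kim \cite{DSK}.
High powers of the identity minus a smoothing operator are familiar from the
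work of Blunck and Kunstmann \cite{BK}. What we add is the pointwise bound for
measurable coefficients (Lemma \ref{lem-ode}) and the derivation of the
oscillation estimate from the $L_s$-estimate alone (Lemma \ref{lem-osc}).

Section \ref{sec-prelim} collects the inequalities that we use.
Section \ref{sec-model} carries out the two steps above, and
Section \ref{sec-bmo} contains the proofs of Theorems \ref{thm-para} and
\ref{thm-ell}.

\section{Preliminaries on weights and maximal inequalities}\label{sec-prelim}

We write $y=x_d$, $z'=(t,x')$ and $z=(z',y)$. Until the proof of
Theorem \ref{thm-para} we work in $\Omega=\Omega_\infty$, with $\lambda>0$. We
put $L_s=L_s(\Omega,\mu)$ and $X=L_{q,p}(\Omega,\omega\,d\mu)$, where $\omega$
satisfies \eqref{weights}. Unless stated otherwise, constants $N$ depend only
on $d,\nu,\alpha$, the exponents involved, and $K$.

For $z_0=(t_0,x_0',y_0)\in\overline\Omega$ we use the centered cylinders
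\[
C_r(z_0)=C'_r(z_0)\times I_r(y_0),\qquad
C'_r(z_0)=(t_0-r^2,t_0+r^2)\times B'_r(x_0').
\]
Since $\mu(I_r(y_0))$ is comparable to $r(y_0+r)^\alpha$, we have
\begin{equation}\label{doubling}
\mu(C_R(z_0))\le N(R/r)^{d+3}\mu(C_r(z_0)),\qquad r\le R .
\end{equation}

\subsection{Maximal, sharp and square functions}
Let $M_t$, $M_{x'}$, $M_y$ be the uncentered Hardy--Littlewood maximal
operators in the indicated variables, the last one taken with respect to $\mu$.
Set
\[
\cM=M_tM_{x'}M_y,\qquad \cM_sh=(\cM|h|^s)^{1/s},\qquad
h^\#(z)=\sup_{C\ni z}\big(|h-(h)_C|\big)_C,
\]
where $C$ runs over the centered cylinders. The operator $\cM$ dominates each
of its three factors, and $(|h|)_C\le\cM h$ on $C$. Powers of maximal operators
denote iterates.

Let $\zeta=(\tau,\xi)\in\bR\times\bR^{d-1}$ be the variable dual to $z'$. Fix a
nonnegative $\psi\in C_0^\infty(\bR^d\setminus\{0\})$ that is positive where
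$1\le|\tau|+|\xi|^2\le4$. For $j\in\mathbb Z$, let $P_j$ be the Fourier
multiplier in $z'$ with symbol $\psi_j(\zeta)=\psi(4^{-j}\tau,2^{-j}\xi)$.

\begin{theorem}\label{thm-tools}
\textup{(i)} There is $\sigma=\sigma(d,\alpha,p,q,K)>1$ such that
$\norm{\cM_sh}_X\le N\norm{h}_X$ for $1\le s\le\sigma$.

\textup{(ii)} If $h\in X$, then $\norm{h}_X\le N\norm{h^\#}_X$.

\textup{(iii)} For $s\in(1,\infty)$,
\[
\Big\|\Big(\sum_j|\cM h_j|^2\Big)^{1/2}\Big\|_{L_s}
\le N\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_{L_s}.
\]

\textup{(iv)} For $s\in(1,\infty)$ and $h\in L_s$, the $L_s$-norms of $h$,
$(\sum_j|P_jh|^2)^{1/2}$ and $(\sum_j|P_j^2h|^2)^{1/2}$ are comparable.
\end{theorem}

All of this is known. The substitution $y\mapsto y^{1+\alpha}$ turns $M_y$
into the ordinary maximal operator on a half-line. Thus (i) with $s=1$ is
Muckenhoupt's theorem in each group of variables, together with Rubio de
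Francia's extrapolation in $t$ when $q\ne p$. The case $s>1$ follows because an
$A_p$ weight lies in $A_{p/\sigma}$ for some $\sigma>1$; see
\cite[Chapter 7]{Gr}. Part (ii) is the weighted Fefferman--Stein theorem in the
form \cite[Corollary 2.7]{DK}. Part (iii) is the Fefferman--Stein vector-valued
inequality \cite[Section 5.6]{Gr}, used three times. Part (iv) is the parabolic
Littlewood--Paley inequality on $\bR^d$ for $\psi$ and $\psi^2$, integrated in
$y$. That inequality is the usual consequence of the Marcinkiewicz multiplier
theorem, Khinchin's inequality and duality; see \cite[Chapter IV]{St}.

\subsection{Interpolation and Hardy inequalities}
Let $\cB v=v''+\alpha v'/y=y^{-\alpha}(y^\alpha v')'$.

\begin{lemma}\label{lem-1d}
Let $y,\ell>0$, let $h$ be measurable on $\bR_+$, and let
$v\in W^2_{1,\mathrm{loc}}(\bR_+)$. Then
\begin{gather}
\int_y^{y+\ell}|h(\eta)|\,d\eta\le N\ell\,M_yh(y),\label{forward}\\
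|v'(y)|\le N\int_y^{y+\ell}\big(\ell^{-2}|v|+|v''|\big)\,d\eta .\label{interp}
\end{gather}
If $y^\alpha v'(y)\to0$ as $y\to0$, then also
\begin{equation}\label{hardy}
|v'(y)|/y\le(1+\alpha)^{-1}M_y(\cB v)(y).
\end{equation}
\end{lemma}

\begin{proof}
If $\ell\le y$, then $\eta^\alpha$ is comparable to $y^\alpha$ on $(y,y+\ell)$,
and \eqref{forward} is clear. Otherwise, cover $(y,y+\ell)$ by the intervals
$[2^ny,2^{n+1}y]$ with $n\ge0$ and $2^ny<2\ell$. The integral over the $n$th
one is at most
\[
N(2^ny)^{-\alpha}\mu\big((0,2^{n+1}y)\big)M_yh(y)\le N2^ny\,M_yh(y),
\]
and we sum in $n$. For \eqref{interp}, take a nonnegative
$\chi\in C_0^\infty(0,1)$ with integral one. Then $v'(y)$ differs from
$\int v'(y+\ell\eta)\chi(\eta)\,d\eta$ by at most $\int_y^{y+\ell}|v''|$, and we
integrate by parts in the former integral. Finally, \eqref{hardy} follows from
$y^\alpha v'(y)=\int_0^y\cB v\,d\mu$.
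\end{proof}

For concentric cylinders, $\rho\ge\ell$ and $s\in(1,\infty)$, the lemma gives
\begin{equation}\label{interp-loc}
\ell^{-1}\norm{Du}_{L_s(C_\rho,\mu)}
\le N\ell^{-2}\norm{u}_{L_s(C_{2\rho},\mu)}+N\norm{D^2u}_{L_s(C_{2\rho},\mu)}.
\end{equation}
Indeed, for $D_du$ we use \eqref{interp}, then \eqref{forward} for the
integrand restricted to $C_{2\rho}$, and the boundedness of $M_y$. For
$D_{x'}u$ we use \eqref{interp} in each tangential direction and Minkowski's
inequality.

We now set
\begin{gather*}
\cP u=a_0u_t-\cL u+\lambda c_0u,\\
\cT u=(u_t,\,DD_{x'}u,\,\sqrt\lambda Du,\,\lambda u),\qquad
\cD u=(\cT u,\,D_d^2u,\,D_du/y),
\end{gather*}
and let $\cW$ be the Banach space of all $u$ with $\cD u\in X$.

\begin{lemma}\label{lem-normal}
Assume \eqref{coef}, and let $u\in W^{1,2}_{1,\mathrm{loc}}(\Omega)$. If $u$
satisfies the boundary condition in \eqref{para}, then
\begin{equation}\label{normal}
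|\cD u|\le N M_y\big(|\cT u|+|\cP u|\big)\quad\text{a.e.}
\end{equation}
The boundary condition holds whenever $\cD u$ is $\mu$-integrable on bounded
sets.
\end{lemma}

\begin{proof}
By \eqref{coef}, $|\cB u|\le N(|\cT u|+|\cP u|)$. So \eqref{normal} follows
from \eqref{hardy} and $D_d^2u=\cB u-\alpha D_du/y$. If $\cD u$ is
$\mu$-integrable on bounded sets, then for almost every $z'$ both
$D_d(y^\alpha D_du)$ and $y^\alpha D_du/y$ belong to $L_1((0,1),dy)$. The first
fact shows that $y^\alpha D_du$ has a limit at $y=0$, and the second forces this
limit to be zero.
\end{proof}

Functions in $X$ are $\mu$-integrable on bounded sets, by H\"older's
inequality. Consequently, for $f\in X$, the solutions of \eqref{para} in
$W^{1,2}_{q,p}(\Omega,\omega\,d\mu)$ are precisely the functions $u\in\cW$ with
$\cP u=f$. The same holds on $\Omega_T$.

\section{Equations whose coefficients depend only on $x_d$}\label{sec-model}

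Throughout this section the coefficients satisfy \eqref{coef} and depend only
on $y$. After dividing by $a_{dd}$ and replacing $\nu$ by $\nu^2$, we may and do
assume that $a_{dd}=1$.

\subsection{A pointwise estimate on the half-line}
The Fourier transform in $z'$ turns $\cP$ into
\[
A(\zeta)v=-\cB v-ibv'+Vv,
\]
where
\[
b=\sum_{j<d}a_{jd}\xi_j,\qquad
V=i\tau a_0+\sum_{j,l<d}a_{jl}\xi_j\xi_l+\lambda c_0 .
\]
Put $\jz=(|\tau|+|\xi|^2+\lambda)^{1/2}$. Let $H$ be the space of
complex-valued $v$ with $v,v'\in L_2(\bR_+,\mu)$. We regard $A(\zeta)$ as the
map $H\to H^*$ given by the form
\[
\fa(v,w)=\int_0^\infty\big(v'\bar w'-ibv'\bar w+Vv\bar w\big)\,d\mu .
\]
With $e=(i\xi v,v')\in\mathbb C^d$, the integrand of $\fa(v,v)$ equals
$a_{jl}e_l\bar e_j+(i\tau a_0+\lambda c_0)|v|^2$. Hence
\begin{align*}
\nu\int\big(|v'|^2+(|\xi|^2+\lambda)|v|^2\big)\,d\mu
&\le\operatorname{Re}\fa(v,v),\\
\nu|\tau|\int|v|^2\,d\mu
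&\le|\operatorname{Im}\fa(v,v)|+N\operatorname{Re}\fa(v,v),
\end{align*}
and therefore
\begin{equation}\label{coercive}
\int\big(|v'|^2+\jz^2|v|^2\big)\,d\mu\le N|\fa(v,v)| .
\end{equation}
By the Lax--Milgram lemma, $A(\zeta)$ is invertible. Since it is a polynomial
in $\zeta$, its inverse is smooth in $\zeta$.

As $\alpha<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sup}
|v(y)|\le\int_y^{y+1}(|v|+|v'|)\,d\eta\le N(1+y)^{-\alpha/2}\norm{v}_H .
\end{equation}
Call $h$ \emph{admissible} if it belongs to $L_2(\bR_+,\mu)$, or belongs to
$L_1(\bR_+,\mu)$ and has bounded support. By \eqref{sup}, an admissible $h$
defines the element $w\mapsto\int h\bar w\,d\mu$ of $H^*$. Testing with
Lipschitz functions of bounded support shows that $v=A(\zeta)^{-1}h$ satisfies
\begin{equation}\label{flux}
y^\alpha v'(y)=\int_0^y\cB v\,d\mu,\qquad \cB v=Vv-ibv'-h .
\end{equation}
We define the symbol corresponding to $\cT$ by
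\[
m(\zeta)h=\big(i\tau v,\ i\xi\otimes(i\xi v,v'),\ \sqrt\lambda\,(i\xi v,v'),\
\lambda v\big),\qquad v=A(\zeta)^{-1}h .
\]
For a multi-index $\beta=(\beta_0,\beta')$ in $(\tau,\xi)$, let
$[\beta]=2\beta_0+|\beta'|$.

\begin{lemma}\label{lem-ode}
If $h$ is admissible and $v=A(\zeta)^{-1}h$, then
\begin{equation}\label{ode}
\jz^2|v|+\jz|v'|\le NM_yh .
\end{equation}
Moreover, for every $\beta$,
\begin{equation}\label{symbol}
|\partial_\zeta^\beta m(\zeta)h|\le N(\beta)\jz^{-[\beta]}M_y^{|\beta|+1}h
\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
A dilation in $y$ reduces \eqref{ode} to the case $\jz=1$, in which $b$ and $V$
are bounded by $N$. Fix $y_0>0$ and write $h^*=M_yh(y_0)$. For
$\varepsilon\in(0,1)$, let $E=e^{-\varepsilon|y-y_0|}$ and $w=Ev$. With
$\varphi=E'/E$ we have $|\varphi|\le\varepsilon$ and
\[
Ev'=w'-\varphi w,\qquad (Ew)'=E(w'+\varphi w).
\]
Thus $|\fa(w,w)-\fa(v,Ew)|\le N\varepsilon\norm{w}_H^2$. Fix $\varepsilon$ so
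small that this error can be absorbed in \eqref{coercive}. Since
$\fa(v,Ew)=\int hE\bar w\,d\mu$, inequality \eqref{sup} yields
\[
\norm{w}_H\le N\int|h|\,E\,(1+y)^{-\alpha/2}\,d\mu .
\]
For $n\ge1$, on $I_n(y_0)$ we have
$(1+y)^{-\alpha/2}\le Nn^{1/2}(1+y_0)^{-\alpha/2}$, and
$\mu(I_n(y_0))\le Nn^2(1+y_0)^\alpha$. Splitting the integral according to
$n-1\le|y-y_0|<n$, we obtain
\begin{equation}\label{energy}
\norm{w}_H\le N\sum_{n\ge1}e^{-\varepsilon n}n^{5/2}(1+y_0)^{\alpha/2}h^*
\le N(1+y_0)^{\alpha/2}h^* .
\end{equation}
Another use of \eqref{sup} gives $|v(y_0)|=|w(y_0)|\le Nh^*$.

To bound $v'(y_0)$, let $J=(0,y_0)$ if $y_0\le1$, and $J=(y_0,y_0+1)$
otherwise. On $J$ we have $|v'|+|\cB v|\le N(|h|+|w|+|w'|)$. By \eqref{flux}
and \eqref{energy},
\[
y_0^\alpha|v'(y_0)|\le\int_J(|v'|+|\cB v|)\,d\mu
\le N\big(\mu(J)+\mu(J)^{1/2}(1+y_0)^{\alpha/2}\big)h^* .
\]
In both cases the right-hand side is at most $Ny_0^\alpha h^*$. For $y_0\le1$
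this uses $(1+\alpha)/2\ge\alpha$. This proves \eqref{ode}.

For $\beta\ne0$, the operator $\partial^\beta A$ maps $H$ into
$L_2(\bR_+,\mu)$, and
\[
|(\partial^\beta A)v|\le N\jz^{-[\beta]}\big(\jz^2|v|+\jz|v'|\big).
\]
Also, $\partial^\beta(A^{-1})$ is a linear combination of products
$A^{-1}(\partial^{\beta_1}A)A^{-1}\cdots(\partial^{\beta_n}A)A^{-1}$ with
nonzero multi-indices $\beta_1,\dots,\beta_n$ adding up to $\beta$. Applying
\eqref{ode} to each factor $A^{-1}$ and using Leibniz's rule, we get
\eqref{symbol}.
\end{proof}

\subsection{$L_s$-estimates and solvability for smooth data}

\begin{proposition}\label{prop-model}
\textup{(i)} Let $s\in(1,\infty)$. If $u$ has bounded support and
$\cD u\in L_s$, then $\norm{\cD u}_{L_s}\le N\norm{\cP u}_{L_s}$.

\textup{(ii)} For every $f\in C_0^\infty(\Omega)$ there is $u\in\cW$ with
$\cP u=f$. If $f$ vanishes for $t<T_0$, then so does $u$.
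\end{proposition}

\begin{proof}
(i) Let $g=\cP u$. For each $\zeta$, the function $v=\hat u(\zeta,\cdot)$ has
bounded support, and $v,v'/y,v''\in L_1(\bR_+,\mu)$. As in
Lemma \ref{lem-normal}, $y^\alpha v'$ is bounded and tends to zero at $y=0$.
Since $\alpha<1$, it follows that $v\in H$, and integration by parts gives
$v=A(\zeta)^{-1}\hat g(\zeta,\cdot)$. Hence $\widehat{\cT u}=m\hat g$, and by
Fubini's theorem
\[
P_j^2\cT u(z',\cdot)=\int_{\bR^d}\cK_j(z'-\tilde z')\,
P_jg(\tilde z',\cdot)\,d\tilde z',
\]
where
\[
\cK_j(z')h=(2\pi)^{-d}\int_{\bR^d}e^{iz'\cdot\zeta}\,\psi_j(\zeta)\,
m(\zeta)h\,d\zeta .
\]
On the support of $\psi_j$ we have $\jz\ge2^j/N$. Rescale $\zeta$, integrate by
parts up to $d+2$ times, and use \eqref{symbol}. This gives
\[
|\cK_j(t,x')h|\le N\,\frac{4^j}{(1+4^j|t|)^2}\,
\frac{2^{j(d-1)}}{(1+2^j|x'|)^d}\,M_y^{d+3}h .
\]
The two fractions are radially decreasing kernels on $\bR$ and $\bR^{d-1}$
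whose integrals are finite and independent of $j$. Therefore
\[
|P_j^2\cT u|\le NM_tM_{x'}M_y^{d+3}P_jg\le N\cM^{d+3}P_jg .
\]
Parts (iii) and (iv) of Theorem \ref{thm-tools} now give
$\norm{\cT u}_{L_s}\le N\norm{g}_{L_s}$, and Lemma \ref{lem-normal} bounds the
remaining components of $\cD u$.

(ii) Here the constants may depend on $f$ and $\lambda$. Let $f$ vanish for
$y\ge y_1$. Every $\zeta$-derivative of $\hat f$ is bounded by
$N_n(1+|\zeta|)^{-n}\mathbf 1_{(0,y_1)}(y)$ for every $n$. Thus
$A(\zeta)^{-1}\hat f(\zeta,\cdot)$ is a Schwartz function with values in $H$.
Let $u$ be the real part of its inverse Fourier transform. By \eqref{flux}, $u$
satisfies $\cP u=f$ and the boundary condition. Integrating by parts in $\zeta$
as above, with $\jz\ge\sqrt\lambda$, we find
\[
|\cT u|\le N(1+|t|)^{-2}(1+|x'|)^{-d}M_y^{d+3}\mathbf 1_{(0,y_1)}
\le N\cM^{d+3}\mathbf 1_{(0,1)\times B_1'(0)\times(0,y_1)} .
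\]
So $u\in\cW$ by Theorem \ref{thm-tools}(i) and \eqref{normal}. For the same
reason $\cD u\in L_2$. If $f=0$ for $t<T_0$, we may therefore multiply the
equation by $u$ and integrate by parts to get
\[
\frac12\int_{\bR^d_+}a_0u(T_0,\cdot)^2\,d\mu
+\int_{\Omega_{T_0}}\big(a_{ij}D_iuD_ju+\lambda c_0u^2\big)\,d\mu=0 .
\]
Hence $u=0$ in $\Omega_{T_0}$.
\end{proof}

\subsection{Mean oscillation estimates}
We fix the integer $k=2d+7$.

\begin{lemma}\label{lem-osc}
Let $s\in(1,\infty)$, $\kappa\in(0,1)$, $r>0$ and $z_0\in\overline\Omega$. Put
$C=C_r(z_0)$ and $C^*=C_{8^kr/\kappa^2}(z_0)$. Suppose that $|\cD u|^s$ is
$\mu$-integrable on bounded sets. Then there is a constant vector $c$, equal to
zero if $\lambda r^2\ge1$, such that
\[
(|\cT u-c|)_C\le N\kappa^{-2(d+3)}(|\cP u|^s)_{C^*}^{1/s}
+N\kappa\,(|\cD u|^s)_{C^*}^{1/s}+N\kappa\,(\cM^3\cD u)_C .
\]
The constant $N$ depends only on $d,\nu,\alpha,s$.
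\end{lemma}

\begin{proof}
Let $\ell=r/\kappa$ and $R=r/\kappa^2$, and write $\norm{\cdot}_\rho$ for the
norm of $L_s(C_\rho(z_0),\mu)$. Fix a nonnegative $\phi\in C_0^\infty(\bR^d)$
with integral one, even in $x'$ and supported in $\{|t|+|x'|<1/k\}$. Put
$\phi_\ell(z')=\ell^{-d-1}\phi(t/\ell^2,x'/\ell)$. With convolution taken in
$z'$, define
\[
Sv=\begin{cases}\phi_\ell*v&\text{if }\lambda\ell^2<1,\\
0&\text{if }\lambda\ell^2\ge1,\end{cases}
\qquad\quad u_j=(I-S)^ju,\quad 0\le j\le k .
\]
The operator $S$ commutes with $\cP$ and $\cD$, and
$\norm{S^jv}_\rho\le\norm{v}_{2\rho}$ for $\rho\ge\ell$ and $j\le k$. We
estimate $u_k$ and $u-u_k$ separately.

\smallskip
\emph{Step 1: the function $u_k$.} For $\rho\ge\ell$ and $1\le j\le k$,
\[
\ell^{-2}\norm{u_j}_\rho+\norm{D^2u_j}_\rho\le N\norm{\cD u_{j-1}}_{2\rho}.
\]
If $S=0$, this holds because $\ell^{-2}\le\lambda$. Otherwise we apply Taylor's
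formula to $u_j=u_{j-1}-\phi_\ell*u_{j-1}$, to first order in $t$ and second
order in $x'$. The term linear in $x'$ drops out since $\phi$ is even in $x'$.
Together with \eqref{interp-loc}, this gives
\begin{equation}\label{lower}
\ell^{-2}\norm{u_j}_\rho+\ell^{-1}\norm{Du_j}_\rho
\le N\norm{\cD u_{j-1}}_{4\rho}.
\end{equation}

Now let $\rho\ge R$. Choose a smooth $\eta$ that equals one on $C_\rho(z_0)$,
vanishes in $\Omega\setminus C_{2\rho}(z_0)$, and satisfies
\[
|\eta|+\rho|D\eta|+\rho^2\big(|\eta_t|+|D^2\eta|+|D_d\eta|/y\big)\le N .
\]
The bound on $D_d\eta/y$ is automatic if $\eta$ is even in $y$. So we can take
a standard cutoff in $z'$ times
$1-(1-\chi(\frac{y-y_0}\rho))(1-\chi(\frac{y+y_0}\rho))$, where
$\chi\in C_0^\infty(-2,2)$ is even and equals one on $[-1,1]$. Apply
Proposition \ref{prop-model}(i) to $\eta u_j$, and then use \eqref{lower} and
$\ell/\rho\le\kappa$. We obtain
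\begin{align*}
\norm{\cD u_j}_\rho
&\le N\norm{\cP u_j}_{2\rho}+N\rho^{-1}\norm{Du_j}_{2\rho}
+N\rho^{-2}\norm{u_j}_{2\rho}\\
&\le N\norm{\cP u}_{4\rho}+N\kappa\norm{\cD u_{j-1}}_{8\rho}.
\end{align*}
Using this for $j=k,\dots,1$, starting from $\rho=R$, we get
\[
\norm{\cD u_k}_R\le N\norm{\cP u}_{8^kR}+N\kappa^k\norm{\cD u}_{8^kR}.
\]
By \eqref{doubling}, $\mu(C^*)\le N\kappa^{-2(d+3)}\mu(C)$. Since
$k=2(d+3)+1$, H\"older's inequality gives
\begin{equation}\label{high}
(|\cT u_k|)_C\le N\kappa^{-2(d+3)}(|\cP u|^s)_{C^*}^{1/s}
+N\kappa\,(|\cD u|^s)_{C^*}^{1/s}.
\end{equation}
If $S=0$, and in particular if $\lambda r^2\ge1$, then $u_k=u$ and the lemma
holds with $c=0$.

\smallskip
\emph{Step 2: the function $w=u-u_k$.} We may now assume that
$\sqrt\lambda<\ell^{-1}$. By the binomial formula, $w=\Phi_\ell*u$, where
$\Phi$ is a fixed smooth function supported in $\{|t|+|x'|<1\}$. Let
$F=M_tM_{x'}\cD u$. Since $r\le\ell$, for $z',\tilde z'\in C'_r(z_0)$ and almost
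every $y>0$ we have
\begin{equation}\label{smooth}
\big(|\cD w|+\ell|D_{x'}\cD w|+\ell^2|\partial_t\cD w|\big)(\tilde z',y)
\le NF(z',y).
\end{equation}
Write $z_0=(z_0',y_0)$. As $r/\ell=\kappa$, it follows that
\[
|\cT w(z',y)-\cT w(z_0',y)|\le N\kappa F(z',y).
\]
For the variation in $y$, the definition of $\cT$ gives
\[
|D_d\cT w|\le N\big(|D_{x'}\cD w|+\sqrt\lambda\,|\cD w|+|D_dw_t|\big),
\]
and \eqref{forward} and \eqref{interp} give
\[
|D_dw_t|\le NM_y\big(\ell^{-1}|w_t|+\ell|\partial_tD_d^2w|\big).
\]
Hence, by \eqref{smooth}, $|D_d\cT w(z_0',y)|\le N\ell^{-1}M_yF(z',y)$ for
almost every $y>0$. Take $c=\cT w(z_0',y_0+r)$. For $y\in I_r(y_0)$,
inequality \eqref{forward} yields
\[
|\cT w(z_0',y)-c|\le\int_y^{y+2r}|D_d\cT w(z_0',\tilde y)|\,d\tilde y
\le N\kappa M_y^2F(z',y).
\]
Thus $|\cT w-c|\le N\kappa\cM^3\cD u$ almost everywhere in $C$. Averaging over
$C$ and adding \eqref{high} completes the proof.
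\end{proof}

\section{Equations with partially weighted BMO coefficients}\label{sec-bmo}

We first treat the whole time axis.

\begin{proposition}\label{prop-whole}
There are positive constants $\delta_1,\Lambda,N$, depending only on
$d,\nu,\alpha,p,q,K$, for which the following holds. Assume \eqref{coef} in
$\Omega$ and \eqref{weights}, and let $\lambda\ge\Lambda\rho_0^{-2}$. Suppose
that for each centered cylinder $C$ of radius less than $\rho_0/2$ there are
coefficients $\bar\ba=\bar\ba(y)$ satisfying \eqref{coef} and
\begin{equation}\label{close}
(|\ba-\bar\ba|)_C\le\delta_1 .
\end{equation}
Then $\cP:\cW\to X$ is a bijection, and
\begin{equation}\label{apriori}
\norm{\cD u}_X\le N\norm{\cP u}_X\qquad\text{for all }u\in\cW .
\end{equation}
Moreover, if $u\in\cW$ and $\cP u$ vanishes for $t<T_0$, then so does $u$.
\end{proposition}

\begin{proof}
Let $u\in\cW$ and $f=\cP u$. Take $\sigma$ from Theorem \ref{thm-tools}, and
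put $s=(1+\sigma)/2$ and $\theta=1/s-1/\sigma$. Since $\cM_\sigma\cD u$ is
finite almost everywhere, $|\cD u|^\sigma$ is $\mu$-integrable on bounded sets.
Let $\kappa\in(0,1)$, set $r_0=8^{-k-1}\kappa^2\rho_0$, and assume that
$\lambda\ge r_0^{-2}$.

Consider a cylinder $C$ of radius $r\le r_0$. The cylinder $C^*$ of
Lemma \ref{lem-osc} has radius less than $\rho_0/2$. Let $\bar\ba$ be the
coefficients given by \eqref{close} for $C^*$, and let $\bar\cP$ be the
corresponding operator. Then $|\bar\cP u|\le|f|+N|\ba-\bar\ba||\cD u|$. By
H\"older's inequality and the boundedness of the coefficients,
\[
(|\bar\cP u|^s)^{1/s}_{C^*}\le(|f|^\sigma)^{1/\sigma}_{C^*}
+N\delta_1^\theta(|\cD u|^\sigma)^{1/\sigma}_{C^*}.
\]
Lemma \ref{lem-osc}, applied to $\bar\cP$, therefore gives
\begin{equation}\label{small}
(|\cT u-c|)_C\le N(G)_C,
\end{equation}
where $c=0$ if $r=r_0$, and
\[
G=\kappa^{-2(d+3)}\cM_\sigma f
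+\big(\kappa+\kappa^{-2(d+3)}\delta_1^\theta\big)\cM_\sigma\cD u
+\kappa\cM^3\cD u .
\]
A cylinder $C_r(z_0)$ with $r>r_0$ can be covered by cylinders of radius $r_0$
that lie in $C_{2r}(z_0)$ and have bounded overlap. Summing \eqref{small} over
them, we get $(|\cT u|)_{C_r(z_0)}\le N(G)_{C_{2r}(z_0)}$. The two cases
together show that $(\cT u)^\#\le N\cM G$.

Lemma \ref{lem-normal} and parts (i) and (ii) of Theorem \ref{thm-tools} now
yield
\begin{align*}
\norm{\cD u}_X&\le N\norm{\cT u}_X+N\norm{f}_X\\
&\le N\kappa^{-2(d+3)}\norm{f}_X
+N\big(\kappa+\kappa^{-2(d+3)}\delta_1^\theta\big)\norm{\cD u}_X,
\end{align*}
with $N$ independent of $\kappa$ and $\delta_1$. We choose first $\kappa$ and
then $\delta_1$ so that the last term can be absorbed. This proves
\eqref{apriori} with $\Lambda=8^{2k+2}\kappa^{-4}$.

For $T_0\in[-\infty,\infty)$, let $\cW_0\subset\cW$ and $X_0\subset X$ be the
closed subspaces of functions vanishing for $t<T_0$. Let
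$\cP_0=\partial_t-\Delta-\frac\alpha yD_d+\lambda$. For $\gamma\in[0,1]$, the
operator $(1-\gamma)\cP_0+\gamma\cP$ maps $\cW_0$ boundedly into $X_0$, and its
coefficients satisfy \eqref{coef} and \eqref{close}. So it obeys
\eqref{apriori} uniformly in $\gamma$. In particular, $\cP_0\cW_0$ is closed in
$X_0$. It is also dense, by Proposition \ref{prop-model}(ii). By the method of
continuity, $\cP\cW_0=X_0$. Taking $T_0=-\infty$ shows that $\cP$ is onto. For
finite $T_0$ we obtain the last assertion, because $\cP$ is injective on $\cW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-para}]
Let $\pi(t)=\min(t,2T-t)$, so that $\pi(t)=t$ if $T=\infty$. Replace $\ba$ and
$\omega_0$ by $\ba\circ\pi$ and $\omega_0\circ\pi$. They are now defined for all
$t$ and are unchanged for $t<T$. The map $\pi$ is at most two-to-one and is a
piecewise isometry. It sends each bounded interval into an interval of the same
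length contained in $(-\infty,T]$. Hence
$[\omega_0\circ\pi]_{A_q(\bR)}\le2^qK$. For the same reason, a cylinder
$C_r(t_0,x_0)$ with $r<\rho_0/2$ is sent into the closure of $Q^+_{2r}(z_1)$
for some $z_1=(t_1,x_0)$ with $t_1\le T$. The measures of these two cylinders
are comparable. So \eqref{bmo} implies \eqref{close} with
$\bar\ba=[\ba]_{2r,z_1}$, provided that $\delta$ is a small multiple of
$\delta_1$. Thus Proposition \ref{prop-whole} applies, with $2^qK$ in place of
$K$.

Extend $f$ by zero to $\Omega$ and solve $\cP u=f$ in $\cW$. The restriction of
$u$ to $\Omega_T$ solves \eqref{para} and satisfies the required estimate. For
uniqueness, let $u\in W^{1,2}_{q,p}(\Omega_T,\omega\,d\mu)$ solve \eqref{para}
with $f=0$. By Lemma \ref{lem-normal}, the function
$\tilde u(t,x)=u(\pi(t),x)$ belongs to $\cW$. Since $\cP\tilde u=0$ for $t<T$,
Proposition \ref{prop-whole} gives $u=0$.
\end{proof}

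\begin{proof}[Proof of Theorem \ref{thm-ell}]
As in \cite{Kr07,DP}, given a solution $u$ of \eqref{ell}, we apply
Theorem \ref{thm-para} to $\chi(t/n)u(x)$, where $\chi\in C_0^\infty(\bR)$ is
not identically zero. Dividing by $n^{1/p}$ and letting $n\to\infty$ gives the
estimate, and hence uniqueness. For $f\in C_0^\infty(\bR^d_+)$, the
construction in Proposition \ref{prop-model}(ii), with $\tau=0$ and the Fourier
transform taken in $x'$ only, solves
$-\Delta u-\frac\alpha yD_du+\lambda u=f$ in the required class. Existence then
follows by density and the method of continuity, as in
Proposition \ref{prop-whole}.
\end{proof}

\end{document}
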